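\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gG}{\varGamma}
\newcommand{\gL}{\varLambda}
\newcommand{\gD}{\varDelta}
\newcommand{\gS}{\varSigma}
\newcommand{\gP}{\varPi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\pf}{\noindent{\sc Proof}: }

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Line classes and hemisystems from coincidence isometries]
{CAMERON--LIEBLER LINE CLASSES AND HEMISYSTEMS\\ FROM COINCIDENCE ISOMETRIES}
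\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron--Liebler line classes of $\PG(3,q)$ and hemisystems of the Hermitian
surface $H(3,q^2)$ are highly regular sets of lines, for which few
constructions are known. Two findings for small $q$ have lacked a
generalization: the line class with parameter $10$ in $\PG(3,5)$, and
hemisystems with symmetry $2^4.A_5$. We extend both to infinite families, by
one method that applies to every odd prime. For each odd prime $p=a^2+b^2$, we
construct line classes of $\PG(3,p)$ with parameters
$\frac12(p^2+1)\pm(a^2-b^2)$. For each prime $p\equiv3$ mod $4$, we construct
a hemisystem of $H(3,p^2)$ that admits $2^4.A_5$. The lines are represented by
rotated copies of the lattice $E_8$ over the Gaussian integers, and a theta
function attaches a fourth root of unity to each of them.
\end{abstract}

\maketitle

\section{Introduction}

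A {\em spread}\/ of the projective space $\PG(3,q)$ is a set of $q^2+1$ lines
that partition the points. A {\em Cameron--Liebler line class}\/ with
parameter $x$ is a set of lines that has exactly $x$ members in every spread.
Its complement is a class with parameter $q^2+1-x$. These objects arose in the
study of collineation groups with equally many orbits on points and on lines
\cite{CL}, where it was conjectured that only the obvious examples with
$x\le2$ and their complements exist. Drudge \cite{Drudge} refuted this, and
the main problem ever since has been to find out which parameters occur.

Many values are excluded by \cite{Metsch,GM}. Up to complements, the infinite
families that we know of have one of only three parameters: $(q^2+1)/2$ for
odd $q$ \cite{BD,GMP,CPav}, $(q^2-1)/2$ for $q\equiv5,9$ mod $12$
\cite{DDMR,FMX}, and $(q+1)^2/3$ for $q\equiv2$ mod $3$ \cite{FMRXZ}. A few
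isolated examples have other parameters \cite{GP,Rodgers}. Among them is the
class with $x=10$ in $\PG(3,5)$, which Gavrilyuk and Metsch \cite{GM}
constructed and proved to be unique up to projectivities and dualities. To our
knowledge, it has remained open whether it belongs to an infinite family.

A similar situation is met on the Hermitian surface $H(3,q^2)$, where each
point lies on $q+1$ lines. A {\em hemisystem}\/ is a set of lines that
contains half of them at every point. Segre \cite{Segre} found one for $q=3$,
and infinite families followed forty years later and thereafter
\cite{CPen,BGR10,BLMX,KNS}. The computer searches of Bamberg, Giudici and
Royle \cite{BGR13} produced hemisystems with the group $2^4.A_5$ for small
$q\equiv3$ mod $4$, and raised the question of an infinite family with this
symmetry. Since the group does not grow with $q$, the usual method of
combining a few large orbits is of no help.

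Our aim is to solve both problems. We obtain line classes with parameter
\[
   x \;=\; \tfrac12\,(p^2+1)\pm(a^2-b^2)
\]
for all odd primes $p=a^2+b^2$, and hemisystems that admit $2^4.A_5$ for all
other odd primes. For $p=5$, we recover the class of Gavrilyuk and Metsch. For
every $p\ge13$, the parameter differs from those listed above.

The starting point is Baake's treatment of the coincidence problem of
crystallography \cite{Baake}. There, a Gaussian prime $\omega$ of norm $p$
gives a rotation $\ob/\omega$ of coincidence index $p$, and such a rotation is
analysed through the intersection and the sum of a lattice with its image. We
apply this rotation to $E_8$, viewed as a lattice of rank $4$ over $\ZZ[i]$.
Between intersection and sum, there is then one further copy of $E_8$ for each
subspace of $\PG(3,p)$, and hence a coincidence isometry. Where the
coincidence index counts cosets, we sum a theta function over them. The result
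is additive along spreads, and yet takes only four values on lines.

Several ingredients come from elsewhere. The intermediate lattices are
neighbours in the sense of Kneser \cite{Kneser}. Conway, Kleidman and Wilson
\cite{CKW} reduced $E_8$ modulo primes to construct ovoids. The theta function
belongs to the abelian fourfold of Varley \cite{Varley}, see also
\cite{Beauville}. The summation operators are those of the Weil representation
\cite{Weil} and, for scalar rotations, those of Shintani's theory of theta
functions with complex multiplication \cite{GR}. We shall only need classical
facts, which are stated where they are used.

In Section~\ref{prelim}, we equip the lattice with a sign function and
describe the isometries that respect it. Section~\ref{theta} evaluates the
theta sums. Section~\ref{geom} treats the split and the inert primes in turn,
and contains the main results, Theorems~\ref{mainA} and \ref{mainB}. After
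some concluding remarks, the Appendix supplies the required facts on $E_8$.

\section{Preliminaries on Gaussian lattices}\label{prelim}

Let $\OO=\ZZ[i]$. We give $\CC^4$ the standard Hermitian form
$\langle u,v\rangle$, linear in $u$, and write $|u|^2=\langle u,u\rangle$ and
$E(u,v)=\im\langle u,v\rangle$. A {\em Gaussian lattice}\/ $\gG$ is the
$\OO$-span of a basis of $\CC^4$. Its dual
$\gG^*=\{u\mid\langle u,\gG\rangle\subset\OO\}$ is also its dual with respect
to $E$, or to the Euclidean product $\re\langle u,v\rangle$. For commensurate
lattices, duality preserves indices and exchanges sums with intersections, see
\cite[Sec.~2]{Baake}.

\begin{defin}
A Gaussian lattice $\gG$ is {\em of type}\/ $E_8$ if it has covolume $1$ and
$|u|^2\in2\ZZ$ for all $u\in\gG$.
\end{defin}

By polarization, such a lattice satisfies $\gG^*=\gG$. Over $\ZZ$, it is even
and unimodular of rank $8$, and thus a copy of the root lattice $E_8$
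\cite{CS}. The quotient $\gG/(1+i)\gG$ is a space of dimension $4$ over
$\FF_2$, on which $\langle u,v\rangle$ mod $(1+i)$ is a non-degenerate
alternating form. The next result is known \cite{Iyanaga,LT}. A short proof is
given in the Appendix.

\begin{prop}\label{e8}
Lattices of type $E_8$ exist. Each of them contains vectors $r_1,\dots,r_4$
with $\langle r_j,r_k\rangle=2\delta_{jk}$ such that
\begin{equation}\label{model}
  \gG=\Big\{\tfrac12\sum_j c_jr_j \;\Big|\; c_j\in\OO,\;\;
  c_j\equiv c_k \bmod (1+i),\;\; \sum_j c_j\equiv0\bmod 2\Big\}.
\end{equation}
The group $\Aut(\gG)$ of unitary automorphisms induces all of\/ $\Sp(4,2)$ on
$\gG/(1+i)\gG$. The double transpositions of the $r_j$ act trivially on this
quotient.
\end{prop}

\begin{defin}
A {\em marking}\/ of a lattice $\gG$ of type $E_8$ is an elliptic quadratic
form $\kappa$ on $\gG/(1+i)\gG$ with polar form $\langle u,v\rangle$ mod
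$(1+i)$. Its {\em sign function}\/ is
\[
   \chi(u)\;=\;(-1)^{\kappa(u)+|u|^2/2},\qquad u\in\gG .
\]
\end{defin}

Here, elliptic means that $\kappa$ vanishes on $5$ of the $15$ non-zero
classes. Since $m+ni\equiv m+n$ mod $(1+i)$, the definition gives
\begin{equation}\label{chi}
  \chi(u+v)=(-1)^{E(u,v)}\chi(u)\chi(v),\qquad
  \chi(u+2v)=\chi(u),\qquad \chi\big((1+i)u\big)=1 .
\end{equation}
The group $\Sp(4,2)$ is transitive on the markings. By Proposition~\ref{e8},
{\em any two marked lattices are therefore related by a unitary map that
respects the markings}.

Let $G$ be the stabilizer of $\kappa$ in $\Aut(\gG)$. The latter is the
reflection group $G_{31}$. Modulo scalars, it is an extension $2^4.S_6$, where
$S_6\simeq\Sp(4,2)$ acts faithfully on the elementary Abelian group $2^4$, see
\cite{LT}. As $\mathrm{O}^-(4,2)\simeq S_5$, the group $G$ modulo scalars has
the form $2^4.S_5$. Its subgroup $2^4.A_5$ is perfect, because $A_5$ has no
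non-trivial representation of degree $<4$ over $\FF_2$. These groups act
faithfully on the projective space of $\gG$ modulo any Gaussian prime of odd
norm. Indeed, reduction is injective on $\Aut(\gG)$ by Minkowski's lemma, so
an element that reduces to a scalar is central, and hence a scalar.

\begin{defin}
Two lattices $\gG,\gG'$ of type $E_8$ are {\em oddly commensurate}\/ if the
coincidence index $\gS=[\gG:\gG\cap\gG']=[\gG':\gG\cap\gG']$ is finite and
odd.
\end{defin}

Put $\gG_{(2)}=\bigcup_{m\ \mathrm{odd}}m^{-1}\gG$, which is a free module
over the ring $\OO_{(2)}$ defined in the same way. Odd commensurateness means
$\gG^{}_{(2)}=\gG'_{(2)}$. We have $\gG/(1+i)\gG=\gG_{(2)}/(1+i)\gG_{(2)}$, so
a marking of $\gG$ determines one of $\gG'$. We always use this inherited
marking. Both sign functions are then restrictions of one function $\chi$ on
$\gG_{(2)}$, with $\chi(mu)=\chi(u)$ for odd $m$.

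\begin{lemma}\label{det}
Let $\gG$ be marked, and let $\gG'$ be oddly commensurate with it. Then
$\gG'=R\gG$ for a unitary map $R$ with $\chi\circ R=\chi$. If, for some
$\alpha\in\OO$ of odd norm,
\[
   \gG/(\gG\cap\gG')\simeq(\OO/\alpha\OO)^k \quad\text{and}\quad
   \gG'/(\gG\cap\gG')\simeq(\OO/\overline\alpha\OO)^k
\]
as $\OO$-modules, then $\det(R)=\pm(\alpha/\overline\alpha)^k$.
\end{lemma}

\pf The existence of $R$ was noted above. Comparing the fourth exterior powers
of the three lattices gives $\det(R)=\eta\,(\alpha/\overline\alpha)^k$, with
$\eta$ a unit of $\OO$.

Complex conjugation is trivial on $\OO/2\OO$. Hence $\langle u,v\rangle$ mod
$2$ is a {\em bilinear}\/ form on the free $\OO/2\OO$-module
$\gG_{(2)}/2\gG_{(2)}$. It is alternating because $\gG$ is even, and its Gram
matrix $J$ is invertible. The map $R$ preserves this form, so the identity
$\mathrm{Pf}(R^tJR)=\det(R)\,\mathrm{Pf}(J)$ for Pfaffians shows
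$\det(R)\equiv1$ mod $2\OO_{(2)}$. As also $\alpha/\overline\alpha\equiv1$, we
find $\eta\equiv1$ mod $2$, which means $\eta=\pm1$. \qed

\section{Coincidence isometries and theta functions}\label{theta}

Fix a marked lattice $\gG$. For $u\in\CC^4$ and an entire function $F$ on
$\CC^4$, set
\[
   (T_uF)(z)\;=\;\exp\big(-\pi\langle z,u\rangle-\tfrac{\pi}{2}|u|^2\big)\,F(z+u).
\]
A direct calculation gives, for unitary $R$,
\begin{equation}\label{heis}
   T_uT_v=e^{-\pi iE(u,v)}\,T_{u+v},\qquad
   T_{Ru}(F\circ R^{-1})=(T_uF)\circ R^{-1}.
\end{equation}
For $u\in\gG_{(2)}$, let $U_u=\chi(u)T_u$. By Eqs.~\eqref{chi} and
\eqref{heis}, $u\mapsto U_u$ is a representation of $\gG$, and likewise of
every lattice that is oddly commensurate with $\gG$. We call $F$
{\em $\gG$-invariant}\/ if $U_uF=F$ for all $u\in\gG$.

\begin{lemma}\label{nonzero}
The $\gG$-invariant functions form a space of dimension one. It is spanned by
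a function $\theta_\gG$ with $\theta_\gG(0)=1$.
\end{lemma}

\pf These functions are the canonical theta functions for the Hermitian form
$\langle u,v\rangle$ and the semicharacter $\chi$. By the theorem of Frobenius
\cite[Sec.~3.2]{BL}, their space has dimension $\sqrt{\det(E|_\gG)}=1$. The
series $\sum_{u\in\gG}U_u1$ converges locally uniformly and is invariant. It
remains to show that its value at $0$, namely
$\sum_u\chi(u)e^{-\pi|u|^2/2}$, does not vanish.

The theta series $\varTheta(t)=\sum_{u\in\gG}e^{\pi it|u|^2}$ of $E_8$
satisfies $\varTheta(t+1)=\varTheta(t)$ and $\varTheta(-1/t)=t^4\varTheta(t)$,
see \cite{CS}. For $t_0=(1+i)/2=-1/(i-1)$, this gives
$\varTheta(t_0)=-4\varTheta(i)$. The zero class of $\gG/(1+i)\gG$ contributes
$\varTheta(i)$ to $\varTheta(t_0)$. The other $15$ classes are permuted
transitively by $\Aut(\gG)$, so each contributes $-\varTheta(i)/3$.
Consequently,
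\[
   \sum_{u\in\gG}\chi(u)e^{-\pi|u|^2/2}
   =\sum_{u\in\gG}(-1)^{\kappa(u)}e^{\pi it_0|u|^2}
   =\Big(1-\frac{5-10}{3}\Big)\varTheta(i)=\frac83\,\varTheta(i),
\]
and this is positive. \qed

\smallskip
In particular, $\theta_{R\gG}=\theta_\gG\circ R^{-1}$ whenever $R$ respects
the markings. To control phases, we now compare $\theta_\gG$ with Riemann's
series.

\begin{defin}
A $\ZZ$-basis $e_1,\dots,e_4,f_1,\dots,f_4$ of $\gG$ is {\em symplectic}\/ if
$E(e_j,e_k)=E(f_j,f_k)=0$ and $E(e_j,f_k)=\delta_{jk}$. It is {\em adapted}\/
if, in addition, $\chi(e_j)=1$ and $f_j\in(1+i)\gG$ for all $j$.
\end{defin}

The additional conditions only depend on the basis modulo $2\gG$. By
Eq.~\eqref{chi}, $\chi$ comes from a non-degenerate quadratic form on
$\gG/2\gG$ that vanishes on the $4$-dimensional subspace $(1+i)\gG/2\gG$. So
the conditions can be met modulo $2$. Adapted bases then exist, because
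\begin{equation}\label{onto}
   \Sp(8,\ZZ)\longrightarrow\Sp(8,\ZZ/m\ZZ)\quad\text{is onto for every $m$,}
\end{equation}
see \cite{NS}.

Take an adapted basis. The $f_j$ have a real Gram matrix $Q$, and thus form a
basis of $\CC^4$. Write $e_k=\sum_j\tau_{jk}f_j$. The symplectic relations say
that $\tau$ is symmetric with $\im\tau=Q^{-1}$. For $z=\sum_j\zeta_jf_j$, put
$F_0(z)=\exp(\frac{\pi}{2}\zeta^tQ\zeta)$. This function depends only on the
real span of the $f_j$, and it is fixed by $T_f$ for all $f$ in that span. Now
form
\begin{equation}\label{riemann}
   \vartheta_\gG(z)\;=\sum_{e\in\ZZ e_1+\dots+\ZZ e_4}(T_eF_0)(z)
   \;=\;F_0(z)\sum_{n\in\ZZ^4}e^{\pi i\,n^t\tau n+2\pi i\,n^t\zeta}.
\end{equation}
This is not the zero function, and it is fixed by all $U_{e_j}=T_{e_j}$ and
$U_{f_j}=T_{f_j}$. By Lemma~\ref{nonzero},
\begin{equation}\label{compare}
   \vartheta_\gG=\vartheta(\tau)\,\theta_\gG ,\qquad\text{where}\quad
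   \vartheta(\tau):=\sum_{n\in\ZZ^4}e^{\pi i\,n^t\tau n}\neq0 .
\end{equation}
We need one consequence of the theta transformation formula
\cite[Ch.~V]{Igusa}. If
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp(8,\ZZ)$ is
congruent to the identity modulo $2$, then
\begin{equation}\label{igusa}
   \vartheta\big((A\tau+B)(C\tau+D)^{-1}\big)^4\;=\;\det(C\tau+D)^2\,\vartheta(\tau)^4 .
\end{equation}

\begin{lemma}\label{inv}
The number $\varPhi(\gG)=\vartheta(\tau)^4/\det(f_1,\dots,f_4)^2$ is the same
for all adapted bases.
\end{lemma}

\pf Regard $e$ and $f$ as rows of four vectors. Two kinds of base change keep
a basis adapted and leave $\varPhi$ unchanged. The first is
$(e,f)\mapsto(e(A^t)^{-1},fA)$ with $A\in\mathrm{GL}(4,\ZZ)$, which does not
alter the sum \eqref{riemann}. The second is $(e,f)\mapsto(e+fB,f)$, with $B$
integral, symmetric and zero on the diagonal. It replaces $\tau$ by $\tau+B$,
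and $n^tBn$ is even.

Let $(e,f)$ and $(e',f')$ be adapted. Both $f$ and $f'$ reduce to bases of
$(1+i)\gG/2\gG$. After a change of the first kind, we have $f\equiv f'$ mod
$2\gG$. The symplectic relations then give $e'\equiv e+fB$, with $B$ symmetric
modulo $2$, and $1=\chi(e_j')=(-1)^{B_{jj}}$. After a change of the second
kind, the two bases are congruent modulo $2\gG$. So $e'=eA^t+fB^t$ and
$f'=eC^t+fD^t$, with a matrix as in Eq.~\eqref{igusa}. Then
$f'=f(C\tau+D)^t$ and $\tau'=(A\tau+B)(C\tau+D)^{-1}$, and the claim follows
from that equation. \qed

\smallskip
We can now prove the formula on which both constructions rest.

\begin{theorem}\label{sum}
Let $\gG$ be marked, let $\gG'$ be oddly commensurate with it, of coincidence
index $\gS$, and let $R$ be as in Lemma~$\ref{det}$. Then
\[
   \sum_{u\in\gG'/(\gG\cap\gG')}U_u\theta_\gG\;=\;S\cdot\theta_{\gG'}
   \qquad\text{with}\qquad S^4=\frac{\gS^2}{\det(R)^2}\,.
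\]
\end{theorem}

\pf The sum does not depend on the coset representatives, and it is
$\gG'$-invariant. Hence it equals $S\theta_{\gG'}$ for some $S\in\CC$.

By the elementary divisor theorem for the symplectic group
\cite[Ch.~IV]{Freitag}, there are a symplectic basis $(e,f)$ of $\gG$ and
positive integers $d_j$ such that the vectors
\[
   e_j'=e_j/d_j\,,\qquad f_j'=d_jf_j
\]
form a basis of $\gG'$. Here $\gS=d_1d_2d_3d_4$, so all $d_j$ are odd. This
description remains valid if $(e,f)$ is replaced by a symplectic basis that is
congruent to it modulo $\gS^2\gG$, since $\gS\gG\subset\gG'$. By \eqref{onto}
with $m=2\gS^2$, we may thus assume $(e,f)$ to be adapted. Then $(e',f')$ is
adapted as well, being congruent to $(e,f)$ modulo $2\gG_{(2)}$.

Both bases give the same function $F_0$. We choose the coset representatives
$u=\sum_jm_je_j'$ with $0\le m_j<d_j$, for which $U_u=T_u$. Then
Eq.~\eqref{riemann} shows $\sum_uU_u\vartheta_\gG=\vartheta_{\gG'}$. By
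Eq.~\eqref{compare}, this means $S=\vartheta(\tau')/\vartheta(\tau)$, and
therefore
\[
   \varPhi(\gG')\;=\;S^4\,\gS^{-2}\,\varPhi(\gG).
\]
On the other hand, $(Re,Rf)$ is an adapted basis of $\gG'$ with period matrix
$\tau$. Lemma~\ref{inv} gives $\varPhi(\gG')=\det(R)^{-2}\varPhi(\gG)$. As
$\varPhi(\gG)\neq0$, the theorem follows. \qed

\section{Lines and primes: the two geometries}\label{geom}

Throughout this section, $\gG$ is a marked lattice as in Eq.~\eqref{model}. We
write $\mu_4=\{\pm1,\pm i\}$ and $\lambda(z)=\re z+\im z$. Note that
$\frac12(1+\lambda)$ is the indicator function of $\{1,i\}$ on $\mu_4$.

\subsection{$p\equiv1$ (4): Cameron--Liebler line classes}

Write $p=\omega\ob$, where $\omega=a+bi$ with $a$ odd and $b$ even. Let
$\rho=\ob/\omega$ be the corresponding coincidence rotation. Unique
factorization gives $\gG\cap\rho\gG=\ob\gG$. So
\[
    P\;=\;\rho\gG/\ob\gG
\]
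is a space of dimension $4$ over $\OO/\omega\OO=\FF_p$, and it will be our
model of $\PG(3,p)$. With $\theta=\theta_\gG$, define
\begin{equation}\label{weight}
    w(u)\;=\;(U_u\theta)(0)\;=\;\chi(u)\,e^{-\pi|u|^2/2}\,\theta(u),
    \qquad u\in\rho\gG .
\end{equation}
Since $U$ is a representation of $\rho\gG$ and $\theta$ is fixed by $\ob\gG$,
this is a function on $P$. It is $G$-invariant, with $w(0)=1$. For a subspace
$W$ of $P$, put $S(W)=\sum_{u\in W}w(u)$.

\begin{prop}\label{four}
If\/ $W$ has dimension $k$, then $\eps(W):=S(W)/\omega^k$ lies in $\mu_4$.
\end{prop}

\pf Let $\widetilde W\subset\rho\gG$ be the preimage of $W$, and set
\[
   \gD=\gG\cap\widetilde W^*=(\gG+\widetilde W)^*,\qquad \gG_W=\widetilde W+\gD .
\]
We have $\widetilde W\cap\gG=\ob\gG\subset\gD$. This implies $\gG\cap\gG_W=\gD$
and $\gG_W/\gD\simeq\widetilde W/\ob\gG=W$. By duality,
$[\gG:\gD]=[\gG+\widetilde W:\gG]=p^k$, so $\gG_W$ has covolume $1$. Norms are
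even on $\widetilde W$ and on $\gD$, and
$\langle\gD,\widetilde W\rangle\subset\OO$. Hence $\gG_W$ is of type $E_8$,
with coincidence index $p^k$.

The quotient $\gG/\gD$ is annihilated by $\ob$, and $\gG_W/\gD$ by $\omega$.
Lemma~\ref{det}, with $\alpha=\ob$, gives $\gG_W=R\gG$ with
$\det(R)=\pm\rho^k$. We now apply Theorem~\ref{sum}, with coset
representatives from $\widetilde W$, and evaluate at $0$. The result is
$S(W)^4=p^{2k}\rho^{-2k}=\omega^{4k}$. \qed

\smallskip
To find the parameter, we need the exact value for the whole space. It is
obtained by factorizing the rotation $\rho$ into four conjugate isometries.

\begin{lemma}\label{total}
$\;S(P)=\omega^4$.
\end{lemma}

\pf Let $R_j$ be the unitary map that multiplies $r_j$ by $\rho$ and fixes the
other $r_k$. As $b$ is even, $\rho-1=-2bi/\omega$ lies in $4\OO_{(2)}$. Hence
\[
    R_ju-u\;=\;\tfrac12(\rho-1)\langle u,r_j\rangle\,r_j\;\in\;2\gG_{(2)}
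    \qquad\text{for } u\in\gG_{(2)},
\]
and the same holds for $R_j^{-1}$. So $R_j$ preserves $\gG_{(2)}$ and $\chi$.

The groups $P$ and $R_j\gG/(\gG\cap R_j\gG)$ have odd order, and
$2\gG\subset\sum_k\OO r_k$. Therefore, the vectors $\rho r_k$ give a basis of
$P$, while the second group is cyclic of order $p$, generated by $\rho r_j$.
Put $A_j=\sum_{m=0}^{p-1}U_{m\rho r_j}$. Theorem~\ref{sum} gives
\[
    A_j\theta\;=\;s_j\,(\theta\circ R_j^{-1}),\qquad s_j=S(\FF_p\,\rho r_j).
\]
For $k\neq j$, the operator $A_j$ commutes with $F\mapsto F\circ R_k^{-1}$, by
Eq.~\eqref{heis}. Consequently,
\[
    S(P)\;=\;(A_1A_2A_3A_4\theta)(0)\;=\;s_1s_2s_3s_4 .
\]
The double transpositions of the $r_j$ belong to $G$ by Proposition~\ref{e8},
so the four factors are equal. Finally, $s_1^4=\omega^4$ by
Proposition~\ref{four}. \qed

\begin{theorem}\label{mainA}
Let $p=a^2+b^2$ be a prime, with $a$ odd and $b$ even. The lines $W$ of\/
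$\PG(3,p)$ with $\eps(W)\in\{1,i\}$ form a Cameron--Liebler line class
$\mathcal{L}_p$ with parameter
\[
     x\;=\;\tfrac12\,(p^2+1)+a^2-b^2 .
\]
It is invariant under a group $2^4.S_5$ of projectivities. Its complement has
parameter $\frac12(p^2+1)-(a^2-b^2)$.
\end{theorem}

\pf Let $\mathcal{S}$ be any spread. Its $p^2+1$ members, as subspaces of
dimension $2$, partition the non-zero vectors of $P$. By Lemma~\ref{total},
\[
   \sum_{W\in\mathcal{S}}\eps(W)\;=\;\frac{S(P)+p^2\,w(0)}{\omega^2}
   \;=\;\omega^2+\ob^{\,2}\;=\;2\,(a^2-b^2).
\]
By Proposition~\ref{four}, the number of lines of $\mathcal{L}_p$ in
$\mathcal{S}$ is $\sum_{W\in\mathcal{S}}\frac12\big(1+\lambda(\eps(W))\big)$,
and this equals $x$. The symmetry follows from the $G$-invariance of $w$. \qed

\subsection{A short digression on the parameters}

The smaller of the two parameters in Theorem~\ref{mainA} begins as follows.
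\[
\begin{array}{c|cccccc}
   p & 5 & 13 & 17 & 29 & 37 & 41\\ \hline
   x & 10 & 80 & 130 & 400 & 650 & 832
\end{array}
\]
By the uniqueness result of \cite{GM}, $\mathcal{L}_5$ is the class of
Gavrilyuk and Metsch, up to projectivities and dualities. For the three
parameters from the Introduction, the distance from $(p^2+1)/2$ is $0$, $1$
and $(p^2-4p+1)/6$. The last number exceeds $p$ when $p\ge13$. Since
$3\le|a^2-b^2|<p$, our parameter is none of them. It is not given by a
polynomial in $p$ either. In fact, the numbers $(a^2-b^2)/p=\cos(2\arg\omega)$
are dense in $[-1,1]$, by Hecke's equidistribution theorem for Gaussian
primes.

The local structure is just as explicit. For a point $X$ and a plane $Y$,
counting how often each vector is covered by the lines $W$ gives
\[
   \sum_{W\supset X}\eps(W)=(p+1)\,\ob\,\eps(X)+\omega^2,\qquad
   \sum_{W\subset Y}\eps(W)=(p+1)\,\omega\,\eps(Y)+\ob^{\,2}.
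\]
If $\sigma$ denotes either sum, the corresponding number of lines of
$\mathcal{L}_p$ is $\frac12\big(p^2+p+1+\lambda(\sigma)\big)$. So it takes at
most four values on points, and at most four on planes. For $p=5$, these are
$7,13,19,25$ and $3,9,15,21$.

\subsection{$p\equiv3$ (4): hemisystems}

Now $p$ is a Gaussian prime, and there is no rotation $\rho$. We use a
rescaling instead. Put $\gL=p^{-1/2}\gG$, and transfer $\kappa$ and $\chi$ to
$\gL_{(2)}$ by this rescaling. The space $P=\gL/p\gL$ has dimension $4$ over
$\OO/p\OO=\FF_p+i\FF_p$. It carries the non-degenerate Hermitian form
$h(u,v)=p\langle u,v\rangle$ mod $p$. The totally isotropic subspaces of
dimensions $1$ and $2$ are the points and the lines of $H(3,p^2)$.

For a line $W$, let $\gG_W\subset\gL$ be its preimage. It has index $p^4$ in
$\gL$, hence covolume $1$. For $u\in\gG_W$, the integer $p|u|^2$ is even and
divisible by $p$. So $\gG_W$ is of type $E_8$. All these lattices are oddly
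commensurate, and they are marked by $\kappa$, with sign function $\chi$.

Let $\mathcal{V}$ be the space of entire functions fixed by $U_u=\chi(u)T_u$
for all $u\in p\gL$. For $u,v\in\gL$ and $m=pE(u,v)$, Eqs.~\eqref{chi} and
\eqref{heis} give $U_uU_v=\psi(m)U_{u+v}$, where $\psi(m)=e^{\pi im(p-1)/p}$
is a non-trivial additive character of $\FF_p$. Thus $U_u$ acts on
$\mathcal{V}$, where it depends only on the class of $u$ in $P$, and
\begin{equation}\label{finite}
    U_uU_v\;=\;\psi\big(\im h(u,v)\big)\,U_{u+v}.
\end{equation}
For a totally isotropic subspace $X$, the operator
$\gP_X=|X|^{-1}\sum_{u\in X}U_u$ projects $\mathcal{V}$ onto the $X$-invariant
functions. For a line $W$, its image is $\CC\theta_{\gG_W}$.

\begin{lemma}\label{pencil}
Let $W_1$ be a line through the point $X$, and let $F\in\mathcal{V}$ be
non-zero and $W_1$-invariant. As $W$ runs through the other $p$ lines through
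$X$, the functions $\gP_WF$ are linearly independent, and their sum is $F/p$.
\end{lemma}

\pf Choose $e\in W_1\setminus X$ and an isotropic $f\in X^\perp$ with
$h(f,e)=1$. The other lines through $X$ are $W(t)=X+\FF_{p^2}(f+ite)$, with
$t\in\FF_p$. Since $F$ is fixed by $X$ and by the multiples of $e$,
Eq.~\eqref{finite} gives
\[
    \gP_{W(t)}F\;=\;p^{-2}\sum_{\beta\in\FF_{p^2}}\psi\big(t\beta\overline\beta\,\big)\,U_{\beta f}F .
\]
Summation over $t$ leaves only the term $\beta=0$, and results in $F/p$. The
functions $U_{\beta f}F$ are linearly independent, because the operators
$U_{\alpha e}$ act on them through distinct characters. As
$\beta\overline\beta$ takes every value $n\in\FF_p$, and the matrix
$\big(\psi(tn)\big)$ is invertible, the independence follows. \qed

\smallskip
Fix a line $W_0$ and write $\theta_0=\theta_{\gG_{W_0}}$. For any line $W$,
put $d(W)=2-\dim(W\cap W_0)$ and
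\[
    F_W\;=\;(-p)^{d(W)}\,\gP_W\theta_0\,,\qquad \eps(W)\;=\;F_W(0).
\]

\begin{prop}\label{inert}
For each line $W$, one has $\eps(W)\in\mu_4$. For each point $X$, one has
$\sum_{W\supset X}F_W=0$, and this is the only linear relation between these
$p+1$ functions, up to a factor.
\end{prop}

\pf Let $d=d(W)$. Modulo their intersection, $\gG_{W_0}$ and $\gG_W$ are both
isomorphic to $(\OO/p\OO)^d$. So $\gS=p^{2d}$, and Lemma~\ref{det} with
$\alpha=p$ gives $\det(R)=\pm1$. By Theorem~\ref{sum},
$\gP_W\theta_0=p^{-2d}S\,\theta_{\gG_W}$ with $S^4=p^{4d}$. Hence
$\eps(W)=(-p)^{-d}S\in\mu_4$.

Given $X$, let $W_1=X+(X^\perp\cap W_0)$. This is $W_0$ if $X\subset W_0$, and
otherwise it is the only line through $X$ that meets $W_0$. In both cases, the
other lines through $X$ have $d(W)=d(W_1)+1$. The function $F=\gP_X\theta_0$
is fixed by $X$, and also by $X^\perp\cap W_0$, whose operators commute with
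$\gP_X$. So $F$ is $W_1$-invariant. Moreover, $\gP_W\theta_0=\gP_WF$ for all
$W\supset X$, which also shows $F\neq0$. Lemma~\ref{pencil} now gives
\[
    \sum_{W\supset X}F_W\;=\;(-p)^{d(W_1)}\Big(F-p\cdot\frac{F}{p}\Big)\;=\;0 ,
\]
together with the uniqueness of this relation. \qed

\begin{theorem}\label{mainB}
Let $p\equiv3$ {\rm mod} $4$ be a prime. The lines $W$ of $H(3,p^2)$ with
$\eps(W)\in\{1,i\}$ form a hemisystem. It is invariant under a subgroup
$2^4.A_5$ of\/ $\mathrm{PGU}(4,p)$.
\end{theorem}

\pf By Proposition~\ref{inert}, $\sum_{W\supset X}\eps(W)=0$ at every point
$X$. The number of selected lines through $X$ is therefore
$\sum_{W\supset X}\frac12\big(1+\lambda(\eps(W))\big)=\frac12(p+1)$.

Let $g\in G$. The function $F_{gW}\circ g$ is $W$-invariant, so it equals
$c_WF_W$ for some $c_W\in\CC$. These functions again sum to zero at each
point. By the uniqueness of the relation, $c_W$ is the same for all lines
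through a point. Any two lines meet a common line, so $c_W=c(g)$ does not
depend on $W$. Evaluation at $0$ gives $\eps(gW)=c(g)\,\eps(W)$. Hence $c$ is
a character of the group $2^4.S_5$ induced by $G$, and it is trivial on the
perfect subgroup $2^4.A_5$. \qed

\section{Concluding remarks}

We have obtained Cameron--Liebler line classes and hemisystems from one
marked lattice and one summation formula. Which of the two appears depends
only on whether $p$ splits in $\ZZ[i]$. Both constructions are explicit: the
series involved converge rapidly, and a rough numerical value suffices to
identify a fourth root of unity. In both theorems, $\{1,i\}$ may be replaced
by $\{1,-i\}$.

The method has two limitations. First, it uses the residue fields of $\ZZ[i]$,
and so says nothing about $\PG(3,q)$ or $H(3,q^2)$ when $q$ is a proper prime
power. Second, it needs all marked lattices to be isometric. This already
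fails in rank $8$, so the argument does not produce line classes in higher
dimensions. The determination of all parameters that occur in $\PG(3,q)$ also
remains open. Theorem~\ref{mainA} shows that, for prime $q$, the list contains
values that depend on the factorization of $q$ in $\ZZ[i]$.

\appendix
\section{The lattice $E_8$ over the Gaussian integers}

Here, we prove Proposition~\ref{e8}. Let $\gG_0$ be the right-hand side of
Eq.~\eqref{model}, for any vectors $r_j$ with
$\langle r_j,r_k\rangle=2\delta_{jk}$. The congruences have $16$ solutions
modulo $2$. So $\gG_0$ contains $\sum_j\OO r_j$ with index $16$, and has
covolume $1$. Its norms $\frac12\sum_j|c_j|^2$ are even. Indeed, if all $c_j$
are prime to $1+i$, each $|c_j|^2$ is $1$ mod $4$. Otherwise, $c_j=(1+i)d_j$
with $\sum_jd_j\equiv0$ mod $(1+i)$, and the norm is $\sum_j|d_j|^2$. Hence
$\gG_0$ is of type $E_8$.

Conversely, let $\gG$ be of type $E_8$. It has $240$ roots, that is, vectors
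of norm $2$. Non-zero vectors of $(1+i)\gG$ have norm at least $4$. So the
roots lie in the $15$ non-zero classes modulo $(1+i)\gG$. If $r'\neq\pm r$ are
roots in the same class, then $|r\pm r'|^2\ge4$, which forces
$\re\langle r,r'\rangle=0$. Each class thus contains at most $16$ roots, and
therefore exactly $16$. The classes are stable under multiplication by $i$, so
the roots of one class are the unit multiples of four vectors $r_j$ with
$\langle r_j,r_k\rangle=2\delta_{jk}$.

Each $u\in\gG$ equals $\frac12\sum_jc_jr_j$, with
$c_j=\langle u,r_j\rangle\in\OO$. The $c_j$ agree modulo $1+i$, because the
$r_j$ do. As $r_1\notin(1+i)\gG^*$, there is some $u$ whose coordinates are
all prime to $1+i$. After multiplying the $r_j$ by units, these coordinates
are all $1$ mod $2$, whence $u_0=\frac12\sum_jr_j\in\gG$. The condition
$\langle u,u_0\rangle\in\OO$ now gives $\sum_jc_j\equiv0$ mod $2$ for all
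$u\in\gG$. So $\gG\subset\gG_0$, and equality follows from the covolumes.

For a root $r$, the unitary reflection $u\mapsto u-\langle u,r\rangle r$
preserves $\gG$. It induces the symplectic transvection along the class of
$r$. All $15$ transvections occur, and they generate $\Sp(4,2)$.

Finally, let $g$ exchange $r_1$ with $r_2$ and $r_3$ with $r_4$. For
$u\in\gG$, the coordinates of $(u-gu)/(1+i)$ are $(d,-d,d',-d')$, where
$d=(c_1-c_2)/(1+i)$ and $d'=(c_3-c_4)/(1+i)$. Their sum is $0$, and they agree
modulo $1+i$ because $c_1-c_2-c_3+c_4\equiv0$ mod $2$. Hence
$u-gu\in(1+i)\gG$. The other two double transpositions are treated alike. \qed

\end{document}
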